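\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\h{\mathfrak{h}}
\def\a{\mathfrak{a}}
\def\so{\mathfrak{so}}
\def\spin{\mathfrak{spin}}
\def\hol{\mathfrak{hol}}
\def\P{\mathsf{P}}
\def\W{\mathsf{W}}
\def\K{\mathbf{K}}
\def\N{\mathcal{N}}
\def\Ric{\mathrm{Ric}}
\def\tg{\tilde{g}}
\def\tM{\tilde{M}}
\def\tR{\tilde{R}}
\def\tn{\tilde{\nabla}}
\def\del{\partial}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{On closed manifolds with irreducible conformal holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
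The connected groups which occur locally as irreducible conformal holonomy groups fall into eight types. We prove that each of these groups, with the possible exception of $SO(5,\C)$, is the conformal holonomy group of a closed manifold. For the groups $Sp(k,l)$ of quaternionic contact Fefferman geometry, simply connected examples in every signature come from hyperk\"ahler reduction. For $SO(m,\C)$, $m\geq 6$, and $Spin(7,\C)$, we divide explicit polynomial ambient metrics by a solvable discrete group. A partial obstruction is proved for $SO(5,\C)$.
\end{abstract}

\section{Introduction}

A conformal manifold $(M,c)$ of signature $(p,q)$, $p+q\geq 3$, has a canonical connection on its standard tractor bundle. The holonomy of this connection is the \emph{conformal holonomy group} $Hol(M,c)\subseteq O(p+1,q+1)$. The first proper irreducible subgroups to appear in this way came from Fefferman constructions: $SU(k,l)$ from CR manifolds \cite{CG08}, $Sp(n+1,1)$ from quaternionic contact (qc) manifolds \cite{Alt10}, and $G_{2(2)}$ and $Spin_0(4,3)$ from generic plane fields in dimensions five and six \cite{Nur,Bry}.

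This raised the question of a conformal analog of Berger's list. J. Alt \cite{Alt12} treated the groups which are transitive on the M\"obius sphere, and recently M. Hammerl gave the full answer (theorem D of \cite{H26a}). The connected irreducible conformal holonomy groups are
\begin{equation}\label{list}
\begin{gathered}
SO_0(p+1,q+1),\quad SU(k,l)\ (k+l\geq 3),\quad Sp(k,l),\quad G_{2(2)},\quad Spin_0(4,3),\\
SO(m,\C)\ (m\geq 5),\quad G_2^{\C},\quad Spin(7,\C).
\end{gathered}
\end{equation}
Here $k,l\geq 1$, and the complex groups act on $\C^m$, $\C^7$ and $\C^8$, with the real part of the invariant bilinear form as metric. The realizations in \cite{H26a} are local. In Riemannian geometry, the passage from Berger's list to closed manifolds was a separate problem, solved by Yau, Beauville and Joyce. We study the same problem for the list (\ref{list}).

Its difficulty depends on the group. Four of the types belong to structures which can be changed at will inside a ball, and these are easily dealt with. The other four are governed by overdetermined or holomorphic equations, and call for global constructions. Let $\Sigma$ be the five-dimensional mapping torus of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\C^2/\Z[i]^2$. Our main result is:

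\begin{TheoremA}
Every group $H$ in (\ref{list}) other than $SO(5,\C)$ equals $Hol(M,c)$ for some closed connected conformal manifold $(M,c)$. One can take for $M$:
\begin{itemize}
\item[i)] the M\"obius sphere of null rays, if $H$ is $SO_0(p+1,q+1)$, $SU(k,l)$, $G_{2(2)}$ or $Spin_0(4,3)$;
\item[ii)] a simply connected $S^{4l-1}$-bundle over a $3$-Sasakian manifold of dimension $4k-1$, if $H=Sp(k,l)$;
\item[iii)] a compact quotient of $SL(2,\C)\times SL(2,\C)$, if $H=G_2^{\C}$;
\item[iv)] $S^1\times\Sigma\times S^{2m-8}$, if $H=SO(m,\C)$ with $m\geq 6$;
\item[v)] $S^1\times\Sigma\times S^{8}$, if $H=Spin(7,\C)$.
\end{itemize}
In cases (ii)--(v) the conformal structure is real-analytic.
\end{TheoremA}

We have not been able to decide the case of $SO(5,\C)$. We only show that it admits no example of the Einstein type used in (iii).

Several ingredients have precedents. The quotients in (ii) are indefinite versions of those of Boyer, Galicki and Mann \cite{BGM}; the quaternionic K\"ahler form of such quotients is due to Galicki \cite{Gali}. Complexified cones were used for the local realization of the complex groups in \cite{H26a}, following \cite{ACL}. Polynomial ambient metrics with special holonomy appear in \cite{ALN}. Frances \cite{Fra} divided polynomial metrics by a contracting homothety, but this alone cannot give irreducible holonomy (cf. remark \ref{negative weight}). We therefore allow one expanding direction and close it up with a lattice, as is done for Inoue surfaces and in \cite{MN}.

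Section 2 collects background on cones, and sections 3 and 4 prove (i) and (ii). Section 5 proves (iii) and gives a general method for closing up holomorphic ambient metrics. This is applied in section 6 to prove (iv) and (v). Section 7 concerns $SO(5,\C)$.

\section{Cones and holonomy: background and conventions}

A \emph{cone} is a pseudo-Riemannian manifold $(\tM,\tg)$ with a nowhere vanishing vector field $X$ such that $\tn X=\mathrm{Id}$. Its curvature satisfies $\tR(X,\cdot)=0$, and its \emph{null cone} is the hypersurface $\tg(X,X)=0$. The following is a special case of the results of \v{C}ap and Gover \cite{CG03}:

\begin{Proposition}\label{cone}
Let $(\tM,\tg)$ be a Ricci-flat cone of signature $(p+1,q+1)$, $p+q\geq 3$. Let $\N$ be a component of its null cone on which $X$ generates a free and proper action of $\R^+$. Then $M=\N/\R^+$ inherits a conformal structure $c$ of signature $(p,q)$, whose normal tractor connection pulls back to $\tn$ on $T\tM|_{\N}$. In particular, $Hol(M,c)$ is the holonomy group of $\tn$ along $\N$.
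\end{Proposition}

We use two standard facts about a real-analytic or holomorphic metric on a connected manifold (cf. II.10, III.9 and VI.4 of \cite{KN}).
\begin{itemize}
\item[(H1)] The holonomy algebra at a point is spanned by the values of the curvature and its covariant derivatives there. Hence it is unchanged by restriction to a connected open subset, and it is complexified by holomorphic extension.
\item[(H2)] For a Killing field $\xi$, the endomorphism $\K_{\xi}:=\tn\xi$ normalizes the holonomy algebra.
\end{itemize}

The real part of a holomorphic Ricci-flat cone of dimension $m$ is a Ricci-flat cone of signature $(m,m)$, with the same Levi-Civita connection.

\begin{Lemma}\label{holomorphic}
Let $(\tM,\tg)$ be a connected holomorphic cone, and let $\N$ be a component of the null cone of $\mathrm{Re}\,\tg$ which meets $\{\tg(X,X)=i\}$. Then the holonomy algebra of $\tn$ along $\N$ is that of $\tM$.
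\end{Lemma}

\begin{proof}
The complex hypersurface $\tg(X,X)=i$ lies in the null cone of $\mathrm{Re}\,\tg$ and is transverse to the complex flow of $X$. Since $\tR(X,\cdot)=0$, the connection is locally pulled back from this hypersurface along the flow. Now apply (H1).
\end{proof}

Our curvature convention is $\Ric_{jl}=g^{ik}R_{ijkl}$. In dimension $n$, the Schouten tensor is $\P=\frac{1}{n-2}(\Ric-\frac{\mathrm{scal}}{2(n-1)}g)$, and the Weyl tensor is
$$\W_{ijkl}=R_{ijkl}-g_{ik}\P_{jl}-g_{jl}\P_{ik}+g_{il}\P_{jk}+g_{jk}\P_{il}.$$

\section{Deformations of the flat model (A.i)}

Let $H$ be one of the groups in (i). Its Lie algebra $\h$ is simple, and $H$ acts transitively on a component $S$ of the space of null rays. In the unitary case let $B=S/S^1$, a real hyperquadric in $\C P^{k+l-1}$; otherwise let $B=S$. Then $B$ is the flat model of a conformal structure, a CR hypersurface, a generic $2$-plane field or a generic $3$-plane field, respectively. A small deformation of this structure has a normal Cartan connection with values in $\h$. It naturally induces a conformal structure on $S$, whose tractor connection is the pull-back to $S$ of the connection associated with this Cartan connection \cite{CG08,Nur,Bry,HS}.

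\begin{proof}[Proof of (i)]
Each structure is given by a metric, a defining function or a plane field, subject only to an open condition on its $2$-jet. Every germ converges smoothly to the flat one under the dilations of suitable weighted coordinates. By dilating a non-flat germ and cutting off, we get a small non-flat deformation supported in the interior of a closed coordinate ball $\beta\subset B$.

Away from the support, the tractor bundle is that of the flat model, and we use its parallel trivialization there. The loops in $\beta$ based at a boundary point then have a holonomy algebra which contains some non-zero $E\in\h$. Translation by $h\in H$ gives a deformation supported in $h\beta$, with $E$ replaced by $\mathrm{Ad}(h)E$.

For any non-empty open $O\subset B$, the set of $h$ with $h\beta\subset O$ is open. It is non-empty, because $H$ is transitive and contains the dilations. By analyticity, the elements $\mathrm{Ad}(h)E$ with $h$ in this set have the same span as $\mathrm{Ad}(H)E$, and this span is $\h$ by simplicity. So we can successively choose $h_1,\ldots,h_{\dim\h}$ such that the balls $h_j\beta$ are disjoint and the $\mathrm{Ad}(h_j)E$ form a basis of $\h$.

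Perform all of these deformations at once. The complement of the balls is connected, so the holonomy algebra is $\h$. Every loop is homotopic to one which avoids the balls and thus has trivial holonomy. Hence the holonomy group is connected and equals $H$.
\end{proof}

\section{Symplectic holonomy (A.ii)}

We first show that nothing is lost by restricting a hyperk\"ahler cone to its null cone. The argument is a first-order version of the Yang--Mills recursion in section 2.2 of \cite{H26b}.

\begin{Lemma}\label{hypersurface}
The holonomy algebra of a connected real-analytic pseudo-hyperk\"ahler manifold equals the holonomy algebra $\h$ of its Levi-Civita connection along any connected analytic hypersurface.
\end{Lemma}

\begin{proof}
Choose analytic coordinates $(\rho,x^i)$ in which the hypersurface is $\rho=0$. Let $F$ be a $2$-form which is invariant under the three complex structures. If $F$ vanishes on a hyperplane, then its kernel is a quaternionic subspace of codimension at most two, and so $F=0$. Hence there are analytic functions $c_i^{jk}$ such that $F_{\rho i}=c_i^{jk}F_{jk}$ for all invariant $F$. This applies to the curvature.

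Take a frame which is radially parallel on $\rho=0$ and parallel along the $\rho$-lines. Its connection matrices $\omega_i$ are analytic, lie in $\h$ for $\rho=0$, and satisfy
$$\del_{\rho}\omega_i=c_i^{jk}\left(\del_j\omega_k-\del_k\omega_j+[\omega_j,\omega_k]\right).$$
By induction, all their Taylor coefficients in $\rho$ lie in $\h$. The claim follows from (H1).
\end{proof}

Fix distinct primes $a_0,\ldots,a_k$. Give $V=\H^{k+1}\oplus\H^l$ the flat hyperk\"ahler metric $|dx|^2-|dy|^2$, with complex structures acting from the right. Let the circle act by $(x_j,y_b)\mapsto(e^{ia_j\theta}x_j,e^{i\theta}y_b)$. Its generator $\zeta$ and its moment map satisfy
$$\langle\zeta,\zeta\rangle=\sum_j a_j^2|x_j|^2-|y|^2,\qquad \mu=\nu(x)-\sum_b\bar{y}_biy_b,\qquad\text{where}\quad\nu(x):=\sum_ja_j\bar{x}_jix_j.$$
The action is free on the open set $V_+$ where $y\neq 0$ and $\langle\zeta,\zeta\rangle>0$. Since $\zeta$ is not null there, hyperk\"ahler reduction \cite{HKLR} applies. It gives a pseudo-hyperk\"ahler manifold $\tM=(\mu^{-1}(0)\cap V_+)/S^1$ of signature $(4k,4l)$. The Euler field of $V$ is horizontal along $\mu^{-1}(0)$ and makes $\tM$ a cone.

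\begin{Lemma}\label{full sp}
Each component of $\tM$ has holonomy algebra $\mathfrak{sp}(k,l)$.
\end{Lemma}

\begin{proof}
Put $N=k+l\geq 2$. Consider first the reduction with the same weights and the definite metric $|dx|^2+|dy|^2$. The weights are pairwise coprime, so by \cite{BGM} this is the cone over a closed simply connected $3$-Sasakian manifold with $b_2=1$. Such a cone is not flat, and is therefore irreducible by Gallot's theorem \cite{Gal}. By Berger's list its holonomy algebra is $\mathfrak{sp}(N)$.

Multiplying the complexified $y$-coordinates by $\sqrt{-1}$ identifies the complexifications of the two flat spaces, together with their metrics, complex structures and fields $\zeta$. The common complexification is $\C^{2N+2}\otimes\C^2$. Here the moment map sends a pair of vectors in $\C^{2N+2}$ to its Gram matrix for a symmetric form, which is non-degenerate because no weight vanishes. So the regular points of its zero set form the manifold of isotropic $2$-frames. This manifold is homogeneous under $SO(2N+2,\C)$, hence connected, and so is its open subset $Z$ where $\langle\zeta,\zeta\rangle\neq 0$.

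The local quotients of $Z$ by $\zeta$ carry holomorphic metrics, and by (H1) their holonomy algebras all have the same dimension. Both real zero sets are maximal totally real submanifolds of $Z$, and these holomorphic metrics extend the two real quotient metrics. Hence $\hol(\tM)\subseteq\mathfrak{sp}(k,l)$ has the dimension of $\mathfrak{sp}(N)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $a_j\geq 2$, all non-zero null vectors of $V$ lie in $V_+$. So the space of rays in the null cone of $\tM$ is the closed manifold
$$M=\{|x|=|y|=1,\ \mu=0\}/S^1.$$
At a critical point of $\nu$ on the unit sphere, $x$ is an eigenvector of the quadratic form $\langle u,\nu\rangle$ for some unit vector $u\in\mathrm{Im}(\H)$. The eigenvalues are $\pm a_j$, so $|\nu(x)|\geq 2$. Also, $\nu$ has zeros on the sphere because $k\geq 1$. Hence $\nu$ is an $S^1$-equivariantly trivial fibration of the sphere over the closed unit ball of $\mathrm{Im}(\H)$. This ball contains all values of $\sum\bar{y}_biy_b$ with $|y|=1$.

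It follows that $M$ is an $S^{4l-1}$-bundle over $\{|x|=1,\ \nu=0\}/S^1$. The base is a closed connected $3$-Sasakian manifold \cite{BGM}, so $\pi_1(M)$ is finite by Myers' theorem. By proposition \ref{cone} and the two lemmas, the conformal holonomy of the universal cover of $M$ is a subgroup of $Sp(k,l)$ with Lie algebra $\mathfrak{sp}(k,l)$. It therefore equals $Sp(k,l)$.
\end{proof}

For $l=1$ and $k\geq 2$, these manifolds are locally qc Fefferman spaces, by \cite{Alt10}.

\section{Closing up holomorphic cones}

\subsection{Group quotients (A.iii)}

The cone $dr^2+r^2g$ over the left-invariant nearly K\"ahler metric $g$ of $SU(2)\times SU(2)$ has holonomy $G_2$ (cf. \cite{Bar}). Its parallel $3$-form is $r^2dr\wedge\omega+r^3\psi$, with $\omega$ and $\psi$ left-invariant. The metric and the form extend holomorphically to $\C^*\times G$, where $G=SL(2,\C)\times SL(2,\C)$. They descend to $\C^*\times(\Gamma\backslash G)$ for any cocompact lattice $\Gamma\subset G$, and such lattices exist \cite{Bor}.

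The set $\arg r=\pi/4$ is a component of the null cone of the real part, and its space of rays is $\Gamma\backslash G$. By proposition \ref{cone}, the conformal holonomy group lies in $G_2^{\C}$. By lemma \ref{holomorphic} and (H1), it has the same Lie algebra. This proves (iii).

\subsection{Graded ambient metrics}

A family $g_{\rho}$, $\rho\in\R$, of metrics on $\R^n$ defines the cone
\begin{equation}\label{ambient}
\tg=2\rho\,dr^2+2r\,dr\,d\rho+r^2g_{\rho},\qquad X=r\del_r,\qquad\tg(X,X)=2\rho r^2,
\end{equation}
on $\R^+\times\R^n\times\R$. With primes for $\rho$-derivatives and traces taken by $g_{\rho}$, we have (cf. chapter 3 of \cite{FG})
\begin{equation}\label{ricci}
\widetilde{\Ric}_{ij}=\rho g''_{ij}-\rho g^{kl}g'_{ik}g'_{jl}+\tfrac12\mathrm{tr}(g')(\rho g'_{ij}-g_{ij})-\tfrac{n-2}{2}g'_{ij}+\Ric(g_{\rho})_{ij}.
\end{equation}
This vanishes at $\rho=0$ exactly when $g'=2\P$ there, where $\P$ is the Schouten tensor of $g_0$.

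\begin{Definition}
Let $n\geq 3$. Give $x^1$ and $x^2$ the weights $w_1=-1$ and $w_2=1$, give $x^3,\ldots,x^n$ positive integer weights $w_3,\ldots,w_n$, and give $\rho$ an integer weight $d\geq 2$. The family $g_{\rho}$ is \emph{graded} if its determinant is a non-zero constant and each $g_{ij}$ is a polynomial in $x^3,\ldots,x^n,\rho$ which is homogeneous of weight $d-w_i-w_j$.
\end{Definition}

For a graded family, the maps
$$\delta_{\lambda}(r,x^i,\rho)=(\lambda^{-d/2}r,\lambda^{w_i}x^i,\lambda^d\rho),\qquad\lambda>0,$$
and the translations in $x^1,x^2$ are isometries of $\tg$. We write $\delta$ for the Killing field which generates the $\delta_{\lambda}$. We will often use this observation:
\begin{itemize}
\item[(W)] A smooth function of $x^3,\ldots,x^n,\rho$ which is homogeneous of weight $w$ is a polynomial. It vanishes if $w<0$, and it is independent of $\rho$ if $w<d$.
\end{itemize}
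For example, $\widetilde{\Ric}_{ij}$ has weight $-w_i-w_j\leq 2$, while $\widetilde{\Ric}_{i\rho}$ and $\widetilde{\Ric}_{\rho\rho}$ have negative weight and vanish. Thus $\tg$ is Ricci-flat as soon as (\ref{ricci}) is zero.

\begin{Proposition}\label{closing}
Let $g_{\rho}$ be a graded family such that $\tg$ is Ricci-flat, with holonomy algebra $\h$. Then $S^1\times\Sigma\times S^{2n-4}$ carries a real-analytic conformal structure of signature $(n+1,n+1)$, whose holonomy group lies in $SO(n+2,\C)$ and has Lie algebra $\h\otimes\C$. This group fixes the complexification of every parallel tensor of $\tg$ which is invariant under $\del_1$, $\del_2$ and $\delta$.
\end{Proposition}

\begin{proof}
Since $\det g_{\rho}$ is constant, (\ref{ambient}) defines a holomorphic Ricci-flat cone metric on
$$U=\C^*\times\C^2\times(\C^{n-1}\setminus\{0\}),$$
where the three factors have the coordinates $r$, $(x^1,x^2)$ and $(x^3,\ldots,x^n,\rho)$. Put $\lambda=(3+\sqrt{5})/2$. Diagonalizing the matrix which defines $\Sigma$, we get a lattice $\Lambda\subset\C^2$ which is preserved by $\mathrm{diag}(\lambda^{-1},\lambda)$. The group $\Gamma=\Lambda\rtimes\langle\delta_{\lambda}\rangle$ preserves $\tg$ and $X$. It acts freely and properly on $U$, because all weights on the last factor are positive.

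The null cone of $\mathrm{Re}\,\tg$ is given by $\mathrm{Re}(\rho r^2)=0$. Each of its rays contains exactly one point with $r=e^{i\theta}$, and there $\rho=i\tau e^{-2i\theta}$ with $\tau\in\R$. So the space of rays is
$$S^1\times\C^2\times\left((\C^{n-2}\times\R)\setminus\{0\}\right).$$
Here $\delta_{\lambda}$ fixes $\theta$ and acts on the last factor by a dilation with weights $w_3,\ldots,w_n,d$. Weighted polar coordinates on that factor identify the quotient by $\Gamma$ with $S^1\times\Sigma\times S^{2n-4}$. Proposition \ref{cone}, applied to $U/\Gamma$, gives the conformal structure. Its holonomy algebra is $\h\otimes\C$ by lemma \ref{holomorphic} and (H1).

A parallel tensor is homogeneous in $r$. If it is invariant under $\del_1$, $\del_2$ and $\delta$, then by (W) its components are polynomials times integer powers of $r$. So it extends to a parallel holomorphic tensor on $U$, which descends to $U/\Gamma$. This applies in particular to the metric and the volume form.
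\end{proof}

We compute $\h$ at the point $o$ where $r=1$, $x=0$ and $\rho=0$, and we put $Y=\del_{\rho}$. At $o$ we have $\tR_{ijkl}=\W_{ijkl}$. If $\xi$ is a Killing field of all $g_{\rho}$, and $D$ is the Levi-Civita connection of $g=g_0$, then
\begin{equation}\label{killing}
\K_{\xi}X=\xi,\qquad\K_{\xi}v=D_v\xi-\P(\xi,v)X-g(\xi,v)Y\quad(v\in\R^n),\qquad\K_{\xi}Y=\P\xi.
\end{equation}
The field $\delta+\frac{d}{2}X$ vanishes at $o$. Its linearization shows that $X,\del_i,Y$ are eigenvectors of $\K_{\delta}$, with eigenvalues $-\frac{d}{2}$, $w_i-\frac{d}{2}$, $\frac{d}{2}$.

\begin{Remark}\label{negative weight}
If all weights were positive, (H1) would show that $\h$ is spanned by eigenvectors of $\mathrm{ad}(\K_{\delta})$ with positive eigenvalues. Then $\h$ would consist of nilpotent endomorphisms. This is the reason for the coordinate $x^1$. The coordinate $x^2$ makes the lattice $\Lambda$ possible.
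\end{Remark}

\section{Graded metrics with irreducible holonomy}

Both of our examples have the form
\begin{equation}\label{wave}
g=2dt\,(ds+A)+\phi\,dt^2+h.
\end{equation}
Here $h$ is a flat metric, $A$ a $1$-form and $\phi$ a function, all on $\R^{n-2}$. The null field $\del_s$ is parallel. With $F=dA$ and in linear coordinates for $h$, one has the standard formulae
\begin{equation}\label{wave curvature}
R_{itjk}=-\tfrac12\del_iF_{jk},\qquad\Ric_{tk}=-\tfrac12\del^jF_{jk},\qquad\Ric_{tt}=-\tfrac12\del^j\del_j\phi+\tfrac14F_{jk}F^{jk}.
\end{equation}
The other Ricci components vanish, and so does the scalar curvature. We abbreviate $\K_{\del_t}$ to $\K_t$, and likewise for the other coordinates.

\subsection{The orthogonal groups (A.iv)}

Let $n=m-2\geq 4$. Take coordinates $t,z,x,y_1,\ldots,y_{n-4},s$ with weights $-1,1,1,\ldots,1,3$, and let $d=2$. The following family is graded:
\begin{gather*}
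g_{\rho}=2dt\,(ds+f\,dz)+\phi\,dt^2+dx^2+dz^2+\sum_jdy_j^2,\\
f=x^2-\frac{2\rho}{n-2},\qquad\phi=\frac{n-1}{3(n-2)}\,x^4-\frac{4\rho x^2}{(n-2)^2}.
\end{gather*}

\begin{Proposition}\label{orthogonal}
The associated cone is Ricci-flat, with holonomy algebra $\so(n,2)$.
\end{Proposition}

\begin{proof}
We have $\mathrm{tr}(g')=0$ and $g'g^{-1}g'=(f')^2dt^2$. By (\ref{wave curvature}), the only components of (\ref{ricci}) to be checked are
\begin{align*}
\widetilde{\Ric}_{tz}&=\rho f''-\tfrac{n-2}{2}f'-\tfrac12f_{xx},\\
\widetilde{\Ric}_{tt}&=\rho\phi''-\rho(f')^2-\tfrac{n-2}{2}\phi'-\tfrac12\phi_{xx}+\tfrac12f_x^2,
\end{align*}
and both vanish on substitution.

Let $\a$ be the Lie algebra generated by $\h$, $\K_t$, $\K_s$ and the $\K_{y_j}$. By (H2), $\h$ is an ideal of $\a$. At the origin the first derivatives of $g_0$ vanish, and the only non-zero component of $\P$ is $\P_{tz}=-\frac{1}{n-2}$. Put $V=\mathrm{span}(\del_s,Y,\del_z,X,\del_t)$. By (\ref{killing}), $\K_t$ and $\K_s$ lie in $\so(V)$, and up to non-zero factors they act by
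$$\K_t:\ \del_s\mapsto Y\mapsto\del_z\mapsto X\mapsto\del_t\mapsto 0,\qquad\K_s:\ X\mapsto\del_s,\quad\del_t\mapsto Y.$$
On the given basis of $V$, $\K_{\delta}$ has the eigenvalues $2,1,0,-1,-2$. So $\K_t$ and $\K_{\delta}$ belong to a principal $\mathfrak{sl}(2)$ in $\so(V)$. Its complement in $\so(V)$ is an irreducible module of dimension seven, with highest weight vector $\K_s$. This module is spanned by the elements $\mathrm{ad}(\K_t)^j\K_s$, so it lies in $\a$. The subalgebra it generates is an ideal of the simple algebra $\so(V)$, and hence $\so(V)\subseteq\a$.

Next, $\K_{y_j}=\pm Y\wedge\del_{y_j}$. So $\a$ contains $V\wedge\del_{y_j}$ for all $j$, and therefore contains $\so(\del_x^{\perp})$. Finally, at $o$,
$$\tR_{xtxz}=R_{xtxz}-\P_{tz}=-\frac{n-3}{n-2}\neq 0.$$
Thus $\h$ contains an element which does not annihilate $\del_x$. Since $\so(\del_x^{\perp})$ is a maximal subalgebra, $\a=\so(n,2)$. This algebra is simple and $\h$ is a non-zero ideal, so $\h=\so(n,2)$.
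\end{proof}

Together with proposition \ref{closing}, this proves (iv).

\subsection{The spin group (A.v)}

Take coordinates $t,y,z,y_1,z_1,s$ on $\R^6$ with weights $-1,1,1,2,2,4$, let $d=3$, and put $\ell=y+z$. Let $\mathcal{D}$ be the common kernel of the forms
\begin{equation}\label{pfaff}
\theta_1=ds+y_1\,dz_1+3\ell y_1z_1\,dt,\qquad\theta_2=z_1\,dt-dz,\qquad\theta_3=dy-y_1\,dt.
\end{equation}
It is invariant under the weighted dilations and under $\del_t$, $\del_s$ and $\xi:=\del_y-\del_z$. In appendix A we verify that $\mathcal{D}$ is a generic $3$-plane field, and that the conformal structure which Bryant \cite{Bry} associates to it contains
\begin{equation}\label{bryant metric}
g=2dt\,(ds+z_1\,dy_1+\ell z_1\,dy+\ell y_1\,dz)-2\ell y_1z_1\,dt^2+2dy\,dz_1-2dz\,dy_1+4\ell\,dy\,dz.
\end{equation}
With $u=y_1-y^2$ and $v=z_1+z^2$, the last three terms equal $h=2dy\,dv-2dz\,du$. So $g$ has the form (\ref{wave}). By (\ref{wave curvature}), so does
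$$g_{\rho}:=g+2\rho\P,$$
with the same $h$. This family is graded in the coordinates $x^1=t$, $x^2=(y-z)/2$, $\ell,y_1,z_1,s$. The components (\ref{ricci}) vanish at $\rho=0$ and have weight at most $2<d$. By (W), $\tg$ is Ricci-flat.

\begin{Lemma}\label{cayley}
The metric $\tg$ has a parallel Cayley $4$-form, with stabilizer algebra $\spin(4,3)$, which is invariant under $\del_t$, $\del_s$, $\xi$ and $\delta$.
\end{Lemma}

\begin{proof}
By \cite{Bry} (cf. also \cite{HS}), $\mathcal{D}$ canonically determines a reduction of the tractor connection of $g$ to $\spin(4,3)$. This gives a Cayley form $\Phi$ which is parallel along $\rho=0$. It is determined by $\mathcal{D}$ up to sign, so it is invariant under the four flows. Extend $\Phi$ by parallel transport along the $\rho$-lines. The extension is again invariant, and $\tn_X\Phi=0$ because $\tR(X,\cdot)=0$.

Transport the coordinate frame from $r=1$, $\rho=0$ in the same way. This gives a frame $E_a$ whose members have the weights $w_a$ of the corresponding coordinates, with weight zero for $r$. For $a\neq b$, the function $\tR(\del_{\rho},\del_i,E_a,E_b)$ has weight
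$$-w_i-w_a-w_b\leq 1+1+0<d.$$
By (W) it is independent of $\rho$. So the endomorphism $\tR(\del_{\rho},\del_i)$ is parallel along the $\rho$-lines.

By theorem 1.1 of \cite{CGGH}, for even $n$ the ambient curvature endomorphisms at $\rho=0$ with at most $n/2-2$ transverse arguments lie in the conformal holonomy algebra. Since $n=6$, it follows that $\tR(\del_{\rho},\del_i)$ annihilates $\Phi$ at $\rho=0$, and hence everywhere. Thus $\tn_{\rho}\tn_i\Phi=\tR(\del_{\rho},\del_i)\Phi=0$. As $\tn_i\Phi$ vanishes at $\rho=0$, it vanishes identically.
\end{proof}

\begin{Proposition}\label{spin}
The holonomy algebra of $\tg$ is $\spin(4,3)$.
\end{Proposition}

\begin{proof}
Let $\a$ be the complex Lie algebra generated by $\h$, $\K_t$, $\K_s$, $\K_{\xi}$ and $\K_{\delta}$. It lies in $\spin(7,\C)$ by lemma \ref{cayley}, and it contains $\h\otimes\C$ as an ideal by (H2). We show that $\a$ is irreducible on $\C^8$.

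In the coordinates $y,z,u,v$, and up to terms which vanish to second order at the origin,
$$F=dv\wedge du+(3y+z)\,dv\wedge dy+(y+3z)\,du\wedge dz+(u-v)\,dy\wedge dz.$$
So $\Ric_{ty}=-2$ and $\Ric_{tz}=2$ at the origin. The other Ricci components vanish there, since they have non-zero weight. At the origin put $e_{\pm}=\del_y\pm\del_z$ and $f_{\pm}=\del_u\pm\del_v$, so that $\xi=e_-$. The only non-zero products among these four vectors are $g(e_-,f_+)=2$ and $g(e_+,f_-)=-2$. We get
$$\P\del_t=-\tfrac12f_+,\qquad\P e_-=-\del_s,$$
and $\P$ annihilates $e_+$, $f_{\pm}$ and $\del_s$.

From (\ref{bryant metric}), the $1$-forms dual to $\del_t$ and $\xi$ have the exterior derivatives $dv\wedge du$ and $4\,dy\wedge dz$ at the origin. Hence the non-zero first derivatives of these Killing fields are
$$D_{f_{\pm}}\del_t=-\tfrac12e_{\pm},\qquad D_{e_{\pm}}\xi=-2f_{\pm}.$$
Now (\ref{killing}) gives the following table of images; its last row lists eigenvalues.
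$$\begin{array}{c|cccc|cccc}
&\del_s&Y&f_+&e_+&f_-&e_-&X&\del_t\\ \hline
\K_t&-Y&-\frac12f_+&-\frac12e_+&0&-\frac12e_-&X&\del_t&0\\[2pt]
\K_{\xi}&0&-\del_s&-2Y&-2f_+&0&-2f_-&e_-&X\\[2pt]
\K_{\delta}&\frac52&\frac32&\frac12&-\frac12&\frac12&-\frac12&-\frac32&-\frac52
\end{array}$$
Let $V_+$ and $V_-$ be the complex spans of the first and the last four vectors. They are simple modules for the algebra generated by these three operators. They are not isomorphic, because the spectra of $\K_{\delta}$ differ. So they are the only candidates for a non-trivial $\a$-invariant subspace.

Since $\K_sX=\del_s$, the space $V_-$ is not invariant. The space $V_+$ is totally isotropic. The vectors $\del_t,e_+,f_+$ are null and mutually orthogonal, so by (\ref{wave curvature}),
$$\tR(e_+,\del_t,f_+,e_+)=R(e_+,\del_t,f_+,e_+)=-\tfrac12(\del_{e_+}F)(f_+,e_+)=-4.$$
Hence $\tR(e_+,\del_t)f_+\notin V_+$. This shows both that $\a$ is irreducible and that $\h\neq 0$.

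Every proper subalgebra of $\so(7,\C)$ lies in a parabolic subalgebra, in some $\so(j,\C)\oplus\so(7-j,\C)$ with $1\leq j\leq 3$, or in a copy of $\mathfrak{g}_2^{\C}$. Each of these is reducible on the spin representation. So $\a=\spin(7,\C)$, and its non-zero ideal $\h\otimes\C$ is all of it.
\end{proof}

Proposition \ref{closing} now gives a conformal structure on $S^1\times\Sigma\times S^8$. Its holonomy group has Lie algebra $\spin(7,\C)$ and lies in the stabilizer of the Cayley form in $SO(8,\C)$, which is $Spin(7,\C)$. This proves (v) and completes the proof of theorem A.

\section{The remaining group}

Suppose that $M$ is closed and $Hol(M,c)=SO(5,\C)$. Let $b$ be the parallel complex bilinear form on the tractor bundle, and let $X$ locally span the canonical null line. Assume that $b(X,X)$ has no zeros, as in section 5.1, and normalize it to $\pm i$. After passing to a double cover, $\nabla X$ identifies $TM$ with the $b$-orthogonal complement of $X$. The induced connection is torsion-free, since the tractor curvature annihilates $X$. So $b$ defines a holomorphic metric on $M$. By the Gauss equation and normality, this metric is Einstein with non-zero scalar curvature. The next result excludes this, so $b(X,X)$ must have zeros in any closed example.

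\begin{Proposition}
No compact complex $4$-manifold carries a holomorphic Einstein metric with non-zero scalar curvature.
\end{Proposition}

\begin{proof}
We pass to finite covers as needed. A holomorphic $4$-form $\Omega$ which represents a real cohomology class must vanish, since $\int\Omega\wedge\bar{\Omega}=\int\Omega\wedge\Omega=0$. This applies to exact forms and to Chern forms of holomorphic connections.

Take a local frame $\sigma_1,\sigma_2,\sigma_3$ of $\Lambda^2_+$ with $\sigma_i\wedge\sigma_j=\delta_{ij}\Omega$, where $\Omega$ is the volume form. The connection forms satisfy, cyclically,
$$d\sigma_1=a_3\wedge\sigma_2-a_2\wedge\sigma_3,\qquad da_1+a_2\wedge a_3=\mathcal{R}\sigma_1.$$
By the Einstein condition, $\mathcal{R}$ is a symmetric endomorphism of $\Lambda^2_+$, and its trace is non-zero. Its eigenvalues $\lambda_i$ are constant by compactness. The Chern form $c_2(\Lambda^2_+)$ gives $\sum\lambda_i^2=0$, so they are not all equal.

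If the eigenvalues are distinct, we can take a global frame of eigenvectors. Define $t_1\Omega=a_2\wedge a_3\wedge\sigma_1$, and cyclically. Then
$$0=d(a_1\wedge\sigma_1)=(\lambda_1-t_1+t_2+t_3)\,\Omega,$$
and the cyclic equations give $2t_1=-\lambda_2-\lambda_3$. The Bianchi identity reads $(\lambda_1-\lambda_2)a_3\wedge\sigma_2=(\lambda_1-\lambda_3)a_2\wedge\sigma_3$. Wedging with $a_1$ yields $\lambda_1^2=\lambda_2\lambda_3$, and cyclically. Hence $(\sum\lambda_i)^2=3\sum\lambda_i^2=0$, a contradiction.

Otherwise $\lambda_2=\lambda_3\neq\lambda_1$, say, and then $\lambda_1\neq 0$. Take $\sigma_1$ to be a global eigenvector for $\lambda_1$. On $\sigma_1^{\perp}$, the nilpotent symmetric operator $\mathcal{R}-\lambda_2$ annihilates one of the two null line bundles, say the bundle $L$ spanned by $\sigma_2+i\sigma_3$. The Bianchi identity gives $(\lambda_1-\lambda_2)(a_2+ia_3)\wedge\sigma_1=0$. Thus $a_2+ia_3=0$, and so $da_1=\lambda_1\sigma_1$. But then $c_1(L)^2$ is represented by a non-zero multiple of $\Omega$, again a contradiction.
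\end{proof}

\appendix
\section{An adapted coframe}

Complete the forms (\ref{pfaff}) to a coframe by
$$\omega^1=dt,\qquad\omega^2=dy_1-3\ell y_1\,dt-\ell\theta_3,\qquad\omega^3=dz_1+3\ell z_1\,dt-\ell\theta_2.$$
Define a trace-free matrix of $1$-forms $\alpha^i_j$, whose non-zero entries are
$$\alpha^2_2=-\ell\omega^1,\quad\alpha^3_3=\ell\omega^1,\quad\alpha^2_1=\ell\omega^2+3y_1z_1\omega^1+\ell^2\theta_3,\quad\alpha^3_1=-\ell\omega^3-3y_1z_1\omega^1.$$
Using $d\ell\wedge dt=(\theta_3-\theta_2)\wedge dt$, we find
\begin{align*}
d\theta_1&=(\omega^2+\ell\theta_3)\wedge(\omega^3+\ell\theta_2)+3y_1z_1(\theta_3-\theta_2)\wedge\omega^1,\\
d\theta_2&=(\omega^3+\ell\theta_2)\wedge\omega^1,\qquad d\theta_3=\omega^1\wedge(\omega^2+\ell\theta_3).
\end{align*}
Modulo the $\theta_j$, we also have $d\omega^2\equiv 2\ell\,\omega^1\wedge\omega^2$ and $d\omega^3\equiv-2\ell\,\omega^1\wedge\omega^3$. In other words,
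$$d\theta_i=\alpha^j_i\wedge\theta_j+\tfrac12\epsilon_{ijk}\,\omega^j\wedge\omega^k,\qquad d\omega^i\equiv-\alpha^i_j\wedge\omega^j\mod\theta_1,\theta_2,\theta_3.$$
The first equation shows that $\mathcal{D}$ is generic. Together, the two say that $(2\theta_i,\omega^i)$ is a $2$-adapted coframe in the sense of section 2.3 of \cite{Bry}. By proposition 1 there, the conformal structure of $\mathcal{D}$ contains $2\sum_i\theta_i\,\omega^i$. Expanding this sum gives (\ref{bryant metric}).

\begin{thebibliography}{99}
\bibitem{ACL} D. Alekseevsky, V. Cort\'es, T. Leistner, Geometry and holonomy of indecomposable cones, Rev. Mat. Iberoam. 39 (2023).
\bibitem{Alt10} J. Alt, On quaternionic contact Fefferman spaces, Differential Geom. Appl. 28 (2010).
\bibitem{Alt12} J. Alt, Transitive conformal holonomy groups, Cent. Eur. J. Math. 10 (2012).
\bibitem{ALN} I. Anderson, T. Leistner, P. Nurowski, Explicit ambient metrics and holonomy, J. Differential Geom. 114 (2020).
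\bibitem{Bar} C. B\"ar, Real Killing spinors and holonomy, Comm. Math. Phys. 154 (1993).
\bibitem{Bor} A. Borel, Compact Clifford--Klein forms of symmetric spaces, Topology 2 (1963).
\bibitem{BGM} C. Boyer, K. Galicki, B. Mann, The geometry and topology of $3$-Sasakian manifolds, J. Reine Angew. Math. 455 (1994).
\bibitem{Bry} R. Bryant, Conformal geometry and $3$-plane fields on $6$-manifolds, RIMS K\^oky\^uroku 1502 (2006); arXiv:math/0511110.
\bibitem{CG03} A. \v{C}ap, A. R. Gover, Standard tractors and the conformal ambient metric construction, Ann. Global Anal. Geom. 24 (2003).
\bibitem{CG08} A. \v{C}ap, A. R. Gover, CR-tractors and the Fefferman space, Indiana Univ. Math. J. 57 (2008).
\bibitem{CGGH} A. \v{C}ap, A. R. Gover, C. R. Graham, M. Hammerl, Conformal holonomy equals ambient holonomy, Pacific J. Math. 285 (2016); arXiv:1504.00914.
\bibitem{FG} C. Fefferman, C. R. Graham, The Ambient Metric, Ann. of Math. Studies 178, Princeton, 2012.
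\bibitem{Fra} C. Frances, About pseudo-Riemannian Lichnerowicz conjecture, Transform. Groups 20 (2015).
\bibitem{Gali} K. Galicki, A generalization of the momentum mapping construction for quaternionic K\"ahler manifolds, Comm. Math. Phys. 108 (1987).
\bibitem{Gal} S. Gallot, \'Equations diff\'erentielles caract\'eristiques de la sph\`ere, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem{H26a} M. Hammerl, A Berger criterion for conformal holonomy, arXiv:2612.22576.
\bibitem{H26b} M. Hammerl, Ambient metrics with prescribed holonomy, arXiv:2612.22578.
\bibitem{HS} M. Hammerl, K. Sagerschnig, The twistor spinors of generic $2$- and $3$-distributions, Ann. Global Anal. Geom. 39 (2011); arXiv:1004.3632.
\bibitem{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v{c}ek, Hyperk\"ahler metrics and supersymmetry, Comm. Math. Phys. 108 (1987).
\bibitem{KN} S. Kobayashi, K. Nomizu, Foundations of Differential Geometry I, Interscience, 1963.
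\bibitem{MN} V. Matveev, Y. Nikolayevsky, A counterexample to Belgun--Moroianu conjecture, C. R. Math. Acad. Sci. Paris 353 (2015).
\bibitem{Nur} P. Nurowski, Differential equations and conformal structures, J. Geom. Phys. 55 (2005).
\end{thebibliography}

\end{document}
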